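\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\def\eps{\varepsilon}
\def\Xb{\mathbf{X}}
\def\Xs{\mathbf{X}_{\rm sym}}
\def\Pg{\mathcal P_{\rm gl}}
\def\Pa{\mathcal P_{\rm add}}

\title{Global attraction and additional periodic attractors at high Rayleigh number for the Lorenz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\lambda=(\sigma+1)/(\beta+2)>2/3$ and large Rayleigh number $\rho$, the Lorenz equations have a locally stable symmetric periodic orbit. Ovsyannikov, Rademacher, Welter and Lu, who proved this, left open whether it is the only attractor when $\lambda>1$. We decide this for all $(\sigma,\beta)$ outside a closed null set. On one open set, containing $(10,8/3)$, every solution converges to this orbit or to an equilibrium once $\rho$ is large. On a second open set, containing $(10,1)$, further stable periodic orbits occur for arbitrarily large $\rho$. For every $\lambda>1$ the basin of the symmetric orbit has asymptotically full volume, which determines the typical heat transport. We also show that for $\lambda\le2/3$ and $\beta\ge1$ all solutions converge to equilibria, at every Rayleigh number.
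\end{abstract}

\maketitle

\section{Introduction}

A time average computed on a stable state describes a system only to the extent that this state attracts its solutions. Statements about typical averages therefore need global information. We obtain such information for the Lorenz equations \cite{Lorenz}
\begin{equation}\label{Lorenz}
X'=\sigma(Y-X),\qquad Y'=\rho X-Y-XZ,\qquad Z'=-\beta Z+XY,
\end{equation}
with $\sigma,\beta>0$ fixed. The average of main physical interest is the transport
\[
H(\Xb_0)=\limsup_{t\to\infty}\frac1t\int_0^tX(s)Y(s)\,ds
\]
of the solution starting at $\Xb_0$. For $\rho>1$, Souza and Doering \cite{SD} showed that its largest value is $H_\pm=\beta(\rho-1)$, attained at the non-zero equilibria $\Xb_\pm$. Their stability depends on
\[
\lambda=\frac{\sigma+1}{\beta+2}.
\]
They are stable for all $\rho>1$ if $\lambda\le1$, and unstable for large $\rho$ if $\lambda>1$.

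Periodic orbits at large $\rho$ were studied by Robbins \cite{Robbins} and, by formal averaging, by Sparrow \cite[Chapter 7]{Sparrow}. Ovsyannikov, Rademacher, Welter and Lu \cite{ORWL} proved that for $\lambda>2/3$ and large $\rho$ there is a locally asymptotically stable symmetric periodic orbit $\Xs$, and they computed its transport $H_{\rm sym}$ to leading order. On numerical grounds they suggested that $\Xs$ is the only attractor for each fixed $\lambda>1$ and all large $\rho$, and they left this open.

The obstacle is the separatrix of the integrable limit $\rho=\infty$. The averaged equations lose uniqueness there, because a solution may follow the $Z$-axis for a long time. Sparrow conjectured that periodic orbits crossing the separatrix exist for large $\rho$. Fowler \cite{Fowler} and Pokrovskii \cite{Pokrovskii} described the crossing by asymptotic return maps with complicated dynamics.

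We show that the answer depends on whether one particular orbit of a planar system returns to the separatrix. This splits the region $\lambda>1$ into two open sets $\Pg$, $\Pa$ and a closed null set (Proposition~\ref{p:regions}). The results are as follows.
\begin{itemize}
\item On $\Pg$, for all large $\rho$, \emph{every} solution converges to $\Xs$ or to an equilibrium, and almost every solution converges to $\Xs$ (Theorem~\ref{t:global}). The classical values $\sigma=10$, $\beta=8/3$ lie in $\Pg$.
\item On $\Pa$ the suggested statement is false: other asymptotically stable periodic orbits exist along a sequence $\rho\to\infty$ (Theorem~\ref{t:add}). This set contains $\sigma=10$, $\beta=1$ and, for each $\beta$, all large $\sigma$.
\item For every $\lambda>1$ the relative volume of the basin of $\Xs$ tends to one (Theorem~\ref{t:volume}).
\end{itemize}

Finally, we show that the threshold $\lambda=2/3$ of \cite{ORWL} is sharp in a strong sense. If $\lambda\le2/3$ and $\beta\ge1$, then all solutions converge to equilibria for every $\rho$ (Theorem~\ref{t:small}). This was known for $2\sigma\le\beta$, a result going back to Yudovich, and for bounded ranges of $\rho$; see \cite{Leonov,Parker}. Leonov and Chen \cite{Leonov,Chen} had identified the same threshold for the existence of homoclinic orbits.

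Numerical values enter only in \S\ref{s:regions}, where tabulated elliptic integrals are used to locate specific parameters, and in one illustration in \S\ref{s:averages}.

\section{Averaging at large Rayleigh number}

\subsection{Hamiltonian structure and the averaged system}

We use the constants
\[
\gamma=\sigma+1,\quad \delta=\tfrac13(\beta+2),\quad \alpha=\gamma-\delta,\quad \mu=\alpha-\delta,\quad \kappa=2\sigma-\beta=2\alpha-\delta,\quad c=\gamma+\beta.
\]
Then $\mu=(\beta+2)(\lambda-\frac23)$, and $\lambda>1$ means $\kappa>\gamma$. For $\kappa>0$ and $\rho>1$ put
\[
\eps=(\sigma(\rho-1)+\alpha\delta)^{-1/2},\qquad x=\eps X/\sqrt2,\qquad y=\eps(x'+\alpha x),\qquad a=1+x^2-\eps^2\sigma Z.
\]
Since $X''+\gamma X'=\sigma(\rho-1-Z)X$, system \eqref{Lorenz} becomes, in the original time,
\begin{equation}\label{N}
x'=\frac y\eps-\alpha x,\qquad y'=\frac{ax-x^3}\eps-\delta y,\qquad a'=\beta(1-a)-\kappa x^2.
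\end{equation}
It has divergence $-c$ and the symmetry $\iota(x,y,a)=(-x,-y,a)$. The benefit of these coordinates is the exact identity
\begin{equation}\label{energy}
h'=-2\delta h+\ell(a)x^2,\qquad\text{where}\quad h=\frac{y^2}2-\frac{ax^2}2+\frac{x^4}4,\quad \ell(a)=\mu a-\frac\beta2(1-a).
\end{equation}
We write $z=(x,y,a)$ and $\pi z=(a,h)$. Positive constants $C$ do not depend on $\eps$.

\emph{Until \S\ref{s:small} we assume $\lambda>1$.} Then $\ell$ is increasing and vanishes at $a_c=\beta/(\beta+2\mu)\in(0,1)$, so
\begin{equation}\label{mono}
e^{2\delta t}h\ \text{ is nonincreasing while }a\le a_c\text{ and nondecreasing while }a\ge a_c.
\end{equation}
We have $a\le1+(a(0)-1)e^{-\beta t}$. On any half space $a\le\text{const}$ the function $\mathcal K=h+\kappa^{-1}\int_{a_c}^a\ell$ is proper and bounded below, and
\[
\mathcal K'=-2\delta h+\beta\kappa^{-1}(1-a)\ell(a)\le C-\mathcal K/C.
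\]
Hence forward orbits of bounded sets are bounded uniformly in $\eps$, and there is an absorbing compact set independent of $\eps$.

The fast system is the Duffing oscillator $\dot x=y$, $\dot y=ax-x^3$. A level set of $h$ is a periodic orbit, a symmetric pair of periodic orbits or equilibria, or the point $x=y=0$ together with (if $a>0$) two homoclinic loops. So all invariant probability measures on it give $x^2$ the same mean $S(a,h)$. By weak compactness, $S$ is continuous on $\{h\ge-a_+^2/4\}$. Note that $S(a,0)=0$. The averaged system is
\begin{equation}\label{A}
a'=\beta(1-a)-\kappa S(a,h),\qquad h'=-2\delta h+\ell(a)S(a,h).
\end{equation}
Its solutions also satisfy \eqref{mono} and the bounds above. They are not unique on the line $h=0$.

\begin{Lemma}\label{l:avg}
Let $\eps_n\to0$, and let $z_n$ be solutions of \eqref{N} that stay in a fixed compact set on intervals exhausting an interval $J$. Along a subsequence, $\pi z_n$ converges locally uniformly on $J$ to a solution $\zeta$ of \eqref{A}, and $x_n^2\to S(\zeta)$ weakly.
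\end{Lemma}
\begin{proof}
The functions $\pi z_n$ are uniformly Lipschitz. Along a subsequence $\pi z_n\to\zeta$, and the measures $dt\,\delta_{z_n(t)}$ converge weakly to $dt\,\nu_t$, with $\nu_t$ carried by $\pi^{-1}\zeta(t)$. Integrating $\eps_n(\chi(t)f(z_n))'$ for test functions $\chi,f$ shows that $\nu_t$ is invariant under the fast system for almost all $t$. Thus $\int x^2d\nu_t=S(\zeta(t))$, and we pass to the limit in the integrated equations for $a$ and $h$.
\end{proof}

Let $I(a,h)$ be the area of the sublevel set of the energy in the $(x,y)$-plane. Where $I>0$ and $h\ne0$, let $T=\partial_hI$ be the total period of the level set, let $\langle\cdot\rangle$ be the fast average, and put $W=\langle y^2\rangle=I/T$. Averaging the derivative of $xy$ gives
\begin{equation}\label{virial}
\langle x^4\rangle=W+aS,\qquad 3W=4h+aS.
\end{equation}
Since $\partial_aI=TS/2$, solutions of \eqref{A} satisfy, for $h\neq0$,
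\begin{equation}\label{Ieq}
I'=\frac\kappa2(G-G_*)I,\qquad G=\frac{S(a-S)}W,\qquad G_*=\frac{3\delta}\kappa=\frac1{2\lambda-1}\in(0,1).
\end{equation}
Put
\[
R=(3I/8)^{2/3},\qquad m=a/R,\qquad w=\beta/R.
\]
As $I(1,0)=8/3$, the separatrix $\{h=0,\ a>0\}$ is the line $m=1$, and $h>0$ means $m<1$. By scaling, $G=G(m)$, $S=Rg(m)$ and $2/T=w^{-1/2}\omega(m)$. The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{l:G}
$G$ extends continuously by $G(1)=3$. We have $G>-1$, $G(0)<0$, $G'>0$ for $m<1$, and $G>1$ for $m>1$. Moreover $g'=\frac12(1+G)-\frac13mG'$ for $m\neq1$. For $m<1$ close to $1$, $\omega$ is decreasing and comparable to $1/|\log(1-m)|$.
\end{Lemma}

For $h\ne0$ and $I>0$, system \eqref{A} now takes the Li\'enard form
\begin{equation}\label{L}
m'=w-F(m),\qquad w'=w\,q(m),\qquad q=\delta-\frac\kappa3G,\qquad F=\beta m+\kappa g-mq.
\end{equation}
By Lemma~\ref{l:G}, $F$ is $C^1$ on $\mathbb R$ with $F'=c-\frac52q$. Thus $Q=\frac25(cm-F)$ is a primitive of $q$. Also $F(1)=\beta/a_c$. There is a unique $m_*\in(0,1)$ with $G(m_*)=G_*$, and $q$ has the sign of $m_*-m$. With $w_*=F(m_*)>0$, the stationary points of \eqref{A} are
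\[
P_0=(1,0),\qquad P_{\rm e}=(a_{\rm e},-a_{\rm e}^2/4)\ \text{ with } a_{\rm e}=\frac\beta{2\sigma},\qquad P_*:\ (m,w)=(m_*,w_*).
\]
They correspond to the origin, to $\Xb_\pm$ and to $\Xs$. The linearization of \eqref{L} at $P_*$ has trace $-c$ and determinant $-w_*q'(m_*)>0$.

\begin{Remark}
System \eqref{A} is equivalent to Sparrow's averaged system. In the notation of \cite{Sparrow,ORWL} one has $a=A/\sigma$ and $a^2+4h=B^2/\sigma^2$ at $\eps=0$, and the separatrix is $A=B$. The equation $G=G_*$ is the condition of \cite{ORWL} for the symmetric orbit, and the monotonicity of $G$ where $G>0$ is proved there. Writing \eqref{Lorenz} as a Duffing equation with a variable coefficient is classical, and functions similar to $h$ are used in \cite{Leonov,Chen}. Lemma~\ref{l:avg} is the invariant measure approach of Artstein and Vigodner \cite{AV}. For averaging across a separatrix for most initial data, see Neishtadt \cite{Neishtadt}.
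\end{Remark}

\subsection{Solutions of the averaged system}

We consider \eqref{L} on the whole half plane $w>0$. Near $m=1$ we have $q\ne0$, and in the time $\int q\,dt$ the variables $(Q,w)$ solve the $C^1$ system $\dot Q=w-F$, $\dot w=w$. So solutions of \eqref{L} are unique and depend continuously on data and parameters. They meet $m=1$ at isolated times, and hence give solutions of \eqref{A}.

On $\{I=0\}$ we have $a'=\beta(1-a)-\kappa a_+$, so the only bounded entire solution of \eqref{A} there is $P_{\rm e}$. A solution of \eqref{A} with $I(t_0)>0$ keeps $I>0$. Indeed, at a first zero of $I$ either $h<0$, or $a<0$, or $a=0$ and $a'=\beta$. In each case $h\ne0$ just before, where $I'\ge-CI$ by \eqref{Ieq}.

\begin{Lemma}\label{l:L}
Every solution of \eqref{L} converges to $P_*$. The only one that stays in a bounded part of $\{h>0\}$ as $t\to-\infty$ is $P_*$.
\end{Lemma}
\begin{proof}
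The function
\begin{equation}\label{Lyap}
\mathcal L=w^{-5/2}\Big(\frac25cm_*-Q(m)-\frac23w\Big)\quad\text{satisfies}\quad \mathcal L'=c\,w^{-5/2}(m-m_*)\,q(m)\le0.
\end{equation}
By LaSalle's principle, $P_*$ is the only possible limit point with $I>0$, in either direction of time. Being a sink, it is the backward limit of no other solution. If instead $I\to0$, the solution converges to $P_{\rm e}$. This is impossible forward in time, since $I$ increases in $\{h<0\}$, and impossible within $\{h>0\}$.
\end{proof}

For $b\in[a_c,1]$ let $\Gamma_b$ be the solution of \eqref{L} that starts at $(a,h)=(b,0)$, followed as long as $h>0$. It either converges to $P_*$, or \emph{returns} to $h=0$ at a level $a=r(b)\in(0,a_c]$. The arc $\Gamma_1$ represents the unstable manifold of the origin. Define the open sets
\[
\Pg=\{(\sigma,\beta):\lambda>1,\ \Gamma_1\text{ does not return}\},\qquad
\Pa=\{(\sigma,\beta):\lambda>1,\ \Gamma_1\text{ returns and }r(1)<a_c\}.
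\]
Let $\Pi$ be the ray $\{m=m_*,\ w<w_*\}$. Solutions cross it transversally, with $m'<0$.

\begin{Lemma}\label{l:arcs}
A returning arc crosses $\Pi$ exactly once. On $\Pg$ no arc returns. On $\Pa$ the returning arcs are those with $b\in[b_0,1]$, where $a_c<b_0<1$, and $r$ is strictly decreasing with $r(b_0)=a_c$.
\end{Lemma}
\begin{proof}
The arc $\Gamma_b$ starts at $w=\beta/b\le F(1)$ and can return only with $w\ge F(1)$. Since $\partial_w\mathcal L=w^{-7/2}(w-F+c(m-m_*))$, the function $\mathcal L(1,\cdot)$ increases on a neighbourhood of $[F(1),\infty)$. So no arc with $b$ close or equal to $a_c$ returns.

As $w$ decreases while $m>m_*$, a returning arc must cross $\Pi$. Together with a segment of $m=1$ it forms a Jordan curve. The winding number of this curve about $P_*$ is the number of crossings, which is therefore one. An arc $\Gamma_{b'}$ with $b'>b$ starts outside this curve and cannot enter it. Hence it returns, with $r(b')<r(b)$. Convergence to $P_*$ and transversal return are open conditions in $b>a_c$, which gives the remaining claims.
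\end{proof}

Let $N_\eta=\{|a-1|<\eta,\ |h|<\eta\}$.

\begin{Lemma}\label{l:class}
Let $\zeta\not\equiv P_*$ be a bounded entire solution of \eqref{A}, and let $\eta$ be small.
\begin{itemize}
\item[(a)] On each component of $\{t:h>0\}$, $\zeta$ is one of the arcs $\Gamma_b$.
\item[(b)] If $I(t_0)>0$ and $h\le0$ for $t\ge t_0$, then $\zeta\to P_0$.
\item[(c)] If $\zeta(t)\in\overline{N_\eta}$ for $t\le0$ and $\zeta(0)\ne P_0$, then $\zeta$ rests at $P_0$ until some negative time and then follows $\Gamma_1$.
\end{itemize}
\end{Lemma}
\begin{proof}
Boundedness gives $a\le1$. (a) By Lemma~\ref{l:L} the component has a left endpoint, and there $a\ge a_c$ by \eqref{mono}.

(b) While $h<0$, $I$ grows exponentially. So any component of $\{h<0\}$ ends, and it does so with $a\ge a_c$. From then on $h=0$ by \eqref{mono}. In all cases $a'=\beta(1-a)$ eventually.

(c) By \eqref{mono}, $h\ge0$ for $t\le0$, and $h$ stays positive there once it is positive. By (a), $h=0$ on a half line $(-\infty,t_0]$, where boundedness forces $a=1$.
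\end{proof}

\subsection{Estimates near the separatrix and the stationary points}

In this subsection solutions lie in a fixed compact set and $\eps$ is small.

\begin{Lemma}\label{l:sep}
Let $a_1>0$, and let $z$ solve \eqref{N} with $a\ge a_1$ on an interval $J$. Then $x$ has at most $1+C\eps^{-1}\int_Jx^2$ zeros in $J$, unless $x\equiv0$. If $h>0$ on $J$, then
\begin{equation}\label{sqrt}
\int_J\sqrt h\,dt\le C\int_Jx^2dt+C\eps.
\end{equation}
\end{Lemma}
\begin{proof}
We have $\eps^2(x''+\gamma x'+\alpha\delta x)=(a-x^2)x$. At a maximum of $|x|$ between two zeros this gives $x^2\ge a_1/2$. Since $|x'|\le C/\eps$, each such interval contributes at least $\eps/C$ to $\int x^2$.

For \eqref{sqrt} put $n=\sqrt{x^2+h}$. From $y^2=2h+ax^2-x^4/2$ we get $n^2/C-x^4/2\le y^2\le Cn^2$. So $xy/n$ is bounded, and
\[
\eps\Big(\frac{xy}n\Big)'=\frac{hy^2}{n^3}+\frac{ax^2-x^4}n+O(\eps n)\ge\frac nC-Cx^2.\qedhere
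\]
\end{proof}

\begin{Lemma}\label{l:count}
In Lemma~\ref{l:avg}, suppose that $I>0$ along $\zeta$ on a compact interval $J$ and $x_n\not\equiv0$. Then $\eps_n$ times the number of zeros of $x_n$ in $J$ converges to $\int_{J\cap\{h>0\}}2T^{-1}dt$.
\end{Lemma}
\begin{proof}
Where $h$ is bounded below by a positive constant, consecutive zeros are $\eps_n(T/2+o(1))$ apart. Where $h<0$ there are none. Where $|h|$ is small, $a$ is bounded below because $I>0$, and $S$ is small. The contribution of these times is small by Lemmas~\ref{l:sep} and \ref{l:avg}.
\end{proof}

\begin{Lemma}\label{l:local}
There are open neighbourhoods $U$ of $P_*$ and $U_{\rm e}$ of $P_{\rm e}$, and $\eta_0>0$, such that for all small $\eps$:
\begin{itemize}
\item[(a)] If $\pi z$ meets $U$, then $z$ converges to $\Xs$.
\item[(b)] If $\pi z\in U_{\rm e}$ for all large $t$, then $z$ converges to $\Xb_+$ or $\Xb_-$.
\item[(c)] During a stay of $\pi z$ in $N_\eta$ with $\eta\le\eta_0$, $x$ has at most $C(\eta+\eps)/\eps$ zeros, unless $x\equiv0$. If the stay does not end, $z$ converges to the origin.
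\end{itemize}
\end{Lemma}
\begin{proof}
(a) Near $P_*$, the return map of $\{x=0,\ y>0\}$ in the coordinates $(a,h)$ is $\mathrm{id}+\eps TV+O(\eps^2)$ in $C^1$, where $V$ is the vector field \eqref{A}. As $P_*$ is a hyperbolic sink, this map contracts a fixed ball about $P_*$ in an adapted norm. Its fixed point gives $\Xs$.

(b) Put $s=x^2$, $u=x'/x$, $p=a'$. Here $s$ is close to $a_{\rm e}$ and $p$ is small, and
\begin{equation}\label{ric}
\eps^2(u'+u^2+\gamma u+\alpha\delta)=a-s,\qquad s'=2su,\qquad p'=-\beta p-2\kappa su.
\end{equation}
Write $\simeq$ for equality up to the derivative of a bounded function. Then $\kappa ps\simeq-p^2$. Multiplying the first equation by $su$ gives $p^2\simeq2\kappa\gamma\eps^2su^2$. Multiplying it by $p$, and using $pu'\simeq\beta pu+2\kappa su^2$, then gives
\[
2(\kappa-\gamma)su^2+pu^2+cpu\simeq0.
\]
Since $\kappa>\gamma$ and $2|pu|\le\eps u^2+p^2/\eps$, both $\int^\infty u^2$ and $\int^\infty p^2$ are finite. So the $\omega$-limit set is an equilibrium.

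(c) By \eqref{mono}, $h>0$ holds on a final part of the stay, to which \eqref{sqrt} applies. From \eqref{energy},
\[
\frac\mu2\int x^2\le2\eta+2\delta\sqrt\eta\int\sqrt{h_+}\le2\eta+C\sqrt\eta\Big(\int x^2+\eps\Big).
\]
Hence $\int x^2\le C(\eta+\eps)$. This bounds the zeros by Lemma~\ref{l:sep}. For an infinite stay it shows that the $\omega$-limit set lies in $\{x=0\}$, so it is the origin.
\end{proof}

\section{Periodic attractors at large Rayleigh number}

\subsection{The basin of the symmetric orbit}

\begin{Theorem}\label{t:volume}
Let $\lambda>1$ and $L>0$. As $\rho\to\infty$, the fraction of the volume of the box $\{|X|\le L\sqrt\rho,\ |Y|,|Z|\le L\rho\}$ that lies in the basin of $\Xs$ tends to $1$.
\end{Theorem}
\begin{proof}
The change of variables has constant Jacobian. If the claim fails, there are $\eps_n\to0$, a compact set $\mathcal C$ in $z$-space and subsets $\mathcal C_n$ of volume at least $v>0$ outside the basin. Forward orbits of $\mathcal C$ stay in a compact set $\mathcal C'$.

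The set $\mathcal N=\{h=0\}\cup\{I=0\}$ has a null preimage. Choose open sets $\mathcal O_k\supset\mathcal N$ with $\mathrm{vol}(\mathcal C'\cap\pi^{-1}\mathcal O_k)\le4^{-k}e^{-ck}/k$. Let $t_k$ be the time that $\pi z$ spends in $\mathcal O_k$ during $[0,k]$. The flow multiplies volume by $e^{-ct}$, so $\int_{\mathcal C}t_k\le4^{-k}$. Hence there are $z_n(0)\in\mathcal C_n$ with $\sum_{k\ge1}2^kt_k\le1/v$.

A limit $\zeta$ of $\pi z_n$ then spends zero time in $\mathcal N$. So $I>0$ for $t>0$, and by \eqref{mono} the zeros of $h$ are isolated. (At a zero with $a=a_c$ use $a'>0$.) Thus $\zeta$ solves \eqref{L} and enters $U$. So does $\pi z_n$ for large $n$, which contradicts Lemma~\ref{l:local}(a).
\end{proof}

\subsection{Global attraction ($\Pg$)}

\begin{Theorem}\label{t:global}
Let $(\sigma,\beta)\in\Pg$. For all sufficiently large $\rho$, every solution of \eqref{Lorenz} converges to $\Xs$, to $\Xb_\pm$ or to the origin. In particular $\Xs$ is the only periodic orbit, and its basin is open, dense and of full measure.
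\end{Theorem}
\begin{proof}
Suppose that $\eps_n\to0$ and that $z_n$ converges to none of these sets. Then $\pi z_n$ avoids $U$, and it lies outside $U_{\rm e}$ at arbitrarily late times. Shift time so that $\pi z_n(0)\notin U_{\rm e}$ and $z_n$ is in the absorbing set for $t\ge-n$.

A limit $\zeta$ of $\pi z_n$ is bounded and entire, avoids $U$, and is not $P_{\rm e}$. Since all arcs converge to $P_*$, it has $h\le0$ throughout. By Lemma~\ref{l:class}(b), $\zeta\to P_0$.

Fix a small $\eta$, and $L$ such that $\zeta\in N_{\eta/2}$ for $t\ge L$. By Lemma~\ref{l:local}(c), $\pi z_n$ reaches $\partial N_\eta$ at a first time $t_n>L$, and $t_n\to\infty$. By Lemma~\ref{l:class}(c), a limit of $\pi z_n(t_n+\cdot)$ follows $\Gamma_1$. It therefore enters $U$, a contradiction.

For large $\rho$ all three equilibria are saddles, so their stable manifolds are null sets.
\end{proof}

\subsection{Additional periodic attractors ($\Pa$)}

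\begin{Theorem}\label{t:add}
Let $(\sigma,\beta)\in\Pa$. There is $C>0$ with the following properties.
\begin{itemize}
\item[(a)] For all large $\rho$, system \eqref{Lorenz} has at least $\sqrt\rho/C$ periodic orbits.
\item[(b)] For every large integer $N$ there is $\rho\in[N^2/C,CN^2]$ at which \eqref{Lorenz} has an asymptotically stable periodic orbit other than $\Xs$.
\end{itemize}
\end{Theorem}

The orbits follow an arc $\Gamma_b$ and close up near the line $h=0$, as Sparrow envisaged. We first construct one that is stable or has a multiplier $\le-1$. We then show that it cannot be continued in $\rho$ without becoming stable. The second step is in the spirit of Yorke and Alligood \cite{YA}.

Call $z$ a \emph{cycle of type $N$} with period $\tau$ if $z(t+\tau)=\iota^Nz(t)$, $x$ has $N$ zeros in $[0,\tau)$, and the closed curve $\pi z$ avoids $U$ and winds once around $P_*$ in the direction of the arcs. Its multipliers are those of the Poincar\'e map $P$ given by $\iota^N$ composed with the flow. Their product is $e^{-c\tau}\in(0,1)$. The cycle is \emph{flipping} if it has a multiplier $\le-1$. Define the phase
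\[
\Phi(b)=\int_{\Gamma_b}\frac2T\,dt>0,\qquad b\in[b_0,1].
\]

\begin{Lemma}\label{l:Phi}
$\Phi$ is continuous and not constant.
\end{Lemma}
\begin{proof}
Continuity follows from continuous dependence of the arcs and their return times. Let $b\downarrow b_0$, so that $\theta=\beta/r(b)-F(1)\downarrow0$. Near its end, $\Gamma_b$ is a graph $m=m_b(w)$ over $[F(1)+\theta,w_1]$, with $w_1$ fixed. We have $m_b>m_{b_0}$, and $1-m_{b_0}(w)$ is comparable to $(w-F(1))^2$.

These graphs solve the Lipschitz equation $dQ/dw=1-F/w$, so they are $O(\theta^2)$ apart at $w_1$. The earlier parts of the arcs therefore give contributions to $\Phi$ that differ by $O(\theta^2)$; near the starting point, use $m$ as the independent variable. The final parts contribute $\int w^{-3/2}(\omega/|q|)\,dw$, and $\omega/|q|$ is decreasing in $m$ near $1$. By Lemma~\ref{l:G},
\[
\Phi(b)-\Phi(b_0)\le C\theta^2-\int_{F(1)}^{F(1)+\theta}w^{-3/2}\frac\omega{|q|}(m_{b_0}(w))\,dw\le C\theta^2-\frac\theta{C|\log\theta|}<0.\qedhere
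\]
\end{proof}

\begin{Lemma}\label{l:apriori}
Let $\eps_n\to0$, and let $z_n$ be cycles of type $N_n$ with periods $\tau_n$. Then $\eps_nN_n$ is bounded and accumulates only in $\Phi([b_0,1])$. If $\tau_n\to\infty$, then $\eps_nN_n\to\Phi(1)$.
\end{Lemma}
\begin{proof}
Let $\theta_n(t)$ be a continuous angle of $\pi z_n$ about $P_*$ that is an integer exactly on $\Pi$, with $\theta_n(0)=0$ and $\theta_n(t+\tau_n)=\theta_n(t)+1$. Fix a small $\eta$. By Lemma~\ref{l:avg} and transversality, for large $n$, $\theta_n(t)\in\mathbb Z$ implies
\[
\theta_n(t-s)<\theta_n(t)<\theta_n(t+s)\qquad(\eta\le s\le2\eta).
\]
A first zero $t_1>2\eta$ of $\theta_n$ would give $\theta_n(t_1-\eta)<0$, which is impossible. The same holds for negative times. So $\pi z_n$ meets $\Pi$ only at times in $\tau_n\mathbb Z+o(1)$.

Let $\zeta$ be a limit of $\pi z_n$. It avoids $U$, so each of its arcs returns and crosses $\Pi$ once. If $\tau_n\to\tau<\infty$, then $\zeta$ is periodic with exactly one arc $\Gamma_b$ per period. Lemma~\ref{l:count} gives $\eps_nN_n\to\Phi(b)$.

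If $\tau_n\to\infty$, then $\zeta$ has only one arc, and $\zeta\to P_0$ by Lemma~\ref{l:class}(b). Define $L$ and $t_n\in(L,\tau_n)$ as in the proof of Theorem~\ref{t:global}. A limit of $\pi z_n(t_n+\cdot)$ follows $\Gamma_1$ and crosses $\Pi$. Hence $\tau_n-t_n$ is bounded, and the arc of $\zeta$ is $\Gamma_1$. Count zeros by Lemma~\ref{l:count} on $[t_n-\tau_n,L]$ and by Lemma~\ref{l:local}(c) on $[L,t_n]$. Letting $\eta\to0$ gives $\eps_nN_n\to\Phi(1)$.
\end{proof}

Next we prescribe a passage along the axis. Let $\Theta'(a)=\sqrt a/(\beta(1-a))$. For $0<d<a_c<b<1$ define $a^0$ and $\varrho$ by
\[
2\Theta(a^0)=\Theta(b)+\Theta(d),\qquad \varrho=\exp\Big(-\frac{\Theta(b)-\Theta(d)}{2\eps}\Big).
\]

\begin{Lemma}\label{l:passage}
Let $z(0)=(0,\varrho,a^0)$ or $z(0)=(\varrho,0,a^0)$. As $\eps\to0$, $\pi z$ converges to the solution of \eqref{A} that arrives from $\{h>0\}$ at $(d,0)$, moves along $h=0$ to $(b,0)$, and then follows $\Gamma_b$. The convergence is locally uniform in $(b,d)$ and $t$, as long as the two outer pieces have $h>0$.
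\end{Lemma}
\begin{proof}
For $u=y+\sqrt a\,x$ and $v=y-\sqrt a\,x$ we have $\eps u'=\sqrt a\,u$ and $\eps v'=-\sqrt a\,v$, up to errors $O((\eps+x^2)(|u|+|v|))$. Initially $u=|v|$. Fix a small $\eta$, and let $t_\eps$ be the first time with $u=\eta$. Until then $|v|\le u$, after a time $O(\eps)$ even $|v|\le u/2$, and
\[
\eps(\log u)'=\sqrt a+O(\eps+\eta^2).
\]
Thus $\int_0^{t_\eps}x^2$ is comparable to $\eps$, with constants depending on $\eta$. It follows that $h\to0$ on $[0,t_\eps]$ and that $a(t_\eps)=b+O(\eta^2)+o(1)$.

At a small fixed time before $t_\eps$, $h$ is exponentially small and already $a>a_c$. So \eqref{energy} gives, on an interval $[t_\eps,t_\eps+1/C]$,
\[
h(t)\ge\frac1C\Big(\eps+\int_{t_\eps}^tx^2\Big),\qquad\text{and by \eqref{sqrt}}\qquad h(t)\ge\frac1C\int_{t_\eps}^t\sqrt h.
\]
As $h>0$, this forces $h(t)\ge(t-t_\eps)^2/C$. Every limit of $\pi z$ therefore leaves $h=0$ at the level $b+O(\eta^2)$, and $\eta$ is arbitrary. Uniqueness for \eqref{L} identifies the rest of the limit. For negative times exchange $u$ and $v$, and use $\ell(d)<0$.
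\end{proof}

By Lemma~\ref{l:Phi} we can fix $b_0<b_-<b_+<1$ with $\Phi(b_-)\ne\Phi(b_+)$, and a compact interval $\mathcal J_0$ of positive length strictly between these two values, with $\Phi(1)\notin\mathcal J_0$.

\begin{Lemma}\label{l:exist}
If $\eps$ is small and $\eps N\in\mathcal J_0$, there is a cycle of type $N$ that is asymptotically stable or flipping.
\end{Lemma}
\begin{proof}
\emph{Matching.} Near $\Pi$ use flow-box coordinates $(\mathsf b,\mathsf t)$ for \eqref{L}: this point is reached a time $\mathsf t$ after $\Gamma_{\mathsf b}$ crosses $\Pi$. Let $\vartheta$ be the clockwise angle of $(x,y)$ in units of half turns, continued along solutions. Since $x\partial_xh+y\partial_yh=2h+x^4/2$ is positive for $h>0$, the map $\Psi=(\mathsf b,\mathsf t,\eps\vartheta)$ gives local coordinates in $z$-space.

For a small $\eta$ consider the box $b\in[b_-,b_+]$, $|b'-b|\le\eta$, $|s|\le\eta$. Let $z_1,z_2$ be the two solutions of Lemma~\ref{l:passage} with $d=r(b')$. Let $t_-<0<t_+$ be the times at which their common limit crosses $\Pi$. Put
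\[
\mathcal F_j(b,b',s)=\Psi(z_j(t_+))-\Psi(z_j(t_-+s))-(0,0,\eps N),\qquad j=1,2.
\]
A zero of $\mathcal F_j$ gives a cycle of type $N$ with period $\tau=t_+-t_--s$. By Lemmas~\ref{l:passage} and \ref{l:count}, both maps are uniformly close to
\[
(b-b',\,-s,\ \Phi_0(b,b',s)-\eps N),
\]
where $\Phi_0$ is continuous and $\Phi_0(b,b,0)=\Phi(b)$. So neither vanishes on the boundary of the box, and they have the same degree, equal to $\pm1$.

\emph{The zeros are isolated.} A zero corresponds to a fixed point $p$ of an analytic Poincar\'e map $P$ on $\{x=0\}$ (for $j=1$) or $\{y=0\}$ (for $j=2$). As $\det DP<1$, we have $DP\ne\mathrm{id}$. Near $p$ the fixed points therefore form a single point or an analytic arc. Non-isolated zeros would thus form a closed curve. The corresponding orbits and their mirror images would fill a compact invariant surface. This surface would bound an invariant open set of finite positive volume, contradicting the contraction of volume.

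\emph{Indices.} Use $(p,\tau)$, with $p=(a^0,\varrho)$, as variables in the box; this change is the same for both $j$. Near a zero we may freeze $t_+$ without changing the zero set. The local degree of a difference of two maps is unchanged when both are composed with an orientation preserving diffeomorphism. Transport both terms of $\mathcal F_j$ by the flow into a flow box at $p$. The difference becomes $(P(p)-p,\ \tau-\tau(p))$, where $\tau(p)$ is the return time. So the local degree is the fixed point index of $P$, times the orientation of the flow box, times a sign independent of $j$.

The flow boxes have the orientations of $(\partial_a,\partial_y,\partial_x)$ for $j=1$ and $(\partial_a,\partial_x,\partial_y)$ for $j=2$, which are opposite. For one $j$ the indices therefore add up to $+1$, and some fixed point has positive index.

Let $\nu_1,\nu_2$ be its multipliers, so $0<\nu_1\nu_2<1$. If neither is $1$, then $(1-\nu_1)(1-\nu_2)>0$. Then either both lie in the open unit disc, or one is $\le-1$. If $\nu_1=1$, then $0<\nu_2<1$, and the index equals that of the restriction to the one-dimensional centre manifold. A positive index means attraction from both sides, so the fixed point is asymptotically stable.
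\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:add}]
Cycles of different types are different orbits, so (a) follows from Lemma~\ref{l:exist}.

For (b), choose a compact interval $\mathcal J\subset(0,\infty)$ with $\Phi(1)\notin\mathcal J$, having one endpoint in $\mathcal J_0$ and the other outside $\Phi([b_0,1])$. Let $N$ be large and let $\eps$ range over $\mathcal J/N$. By Lemma~\ref{l:apriori} the cycles of type $N$ have bounded periods, and at the second endpoint there are none.

Suppose that none of these cycles is asymptotically stable. Let $\mathcal E$ be the set of $\eps$ with a flipping cycle of type $N$. It is non-empty by Lemma~\ref{l:exist}. It is closed: the periods are bounded, and a limit still winds around $P_*$, so it is non-constant and has simple zeros of $x$. It is open in $\mathcal J/N$: a flipping cycle continues by the implicit function theorem, and it keeps its type and two negative multipliers, one of them in $(-1,0)$. Not being stable, it stays flipping. Hence $\mathcal E=\mathcal J/N$, which is false at the second endpoint.
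\end{proof}

\section{Implications for infinite time averages}\label{s:averages}

Since $(X^2)'=2\sigma(XY-X^2)$, the transport is the time average of $X^2=2x^2/\eps^2$. On $\Xs$ the mean of $x^2$ tends to $S(P_*)=\beta g(m_*)/F(m_*)$. Therefore
\[
\lim_{\rho\to\infty}\frac{H_{\rm sym}}{H_\pm}=\Big(1+\frac\beta{2\sigma}\Big(\frac{m_*}{g(m_*)}-1\Big)\Big)^{-1}.
\]
This is the leading order value found in \cite{ORWL}. It is less than one because $G_*>0$, and it is about $0.976$ for $\sigma=10$, $\beta=8/3$.

Our results say for which solutions this value occurs. For every $\lambda>1$, Theorem~\ref{t:volume} gives $H=H_{\rm sym}$ outside a set of initial data whose relative volume tends to zero. On $\Pg$, for large $\rho$, every continuous observable has a time average along every solution. The transport then takes exactly three values: $0$ on the stable surface of the origin, $H_\pm$ on the stable curves of $\Xb_\pm$, and $H_{\rm sym}$ everywhere else.

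\section{The two parameter regions}\label{s:regions}

\begin{Proposition}\label{p:regions}
\begin{itemize}
\item[(a)] $(10,8/3)\in\Pg$.
\item[(b)] $(10,1)\in\Pa$. For every $\beta>0$, $(\sigma,\beta)\in\Pa$ for all sufficiently large $\sigma$.
\item[(c)] The complement of $\Pg\cup\Pa$ in $\{\lambda>1\}$ is a proper real analytic subset. In particular it is closed, nowhere dense and of measure zero.
\end{itemize}
\end{Proposition}

For $h>0$ normalize $a^2+4h=1$ and write $a=2k^2-1$. With the complete elliptic integrals $K,E$ of modulus $k$ and $e=(1-k^2)K+aE$, one has
\begin{equation}\label{ell}
S=2\Big(\frac EK-1+k^2\Big),\qquad W=\frac{2e}{3K},\qquad R=e^{2/3}.
\end{equation}
The numbers below come from \eqref{ell} and \cite[Table 17.1]{AS}. By Lemma~\ref{l:G}, $F$ is convex for $m\le1$ and increasing for $m\ge m_*$. We compare solutions of \eqref{L} with level curves of
\[
\Lambda_\phi(m,w)=\psi_\phi(w)-Q(m),\qquad\psi_\phi(w)=w-\phi\log w,\qquad\text{for which}\qquad\Lambda_\phi'=q\,(F-\phi).
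\]
The function $\psi_\phi$ decreases for $w<\phi$ and increases for $w>\phi$.

\begin{proof}
(a) Here $G_*=7/26$. At $k^2=0.89$ and $0.90$ we find $m=0.7120,\ 0.7324$, $G=0.2650,\ 0.3182$ and $F=12.301,\ 12.586$. So $m_*$ lies between these points. At the first one $Q=-1.0282$ and $0<q<0.025$, which gives the entry $Q(m_*)$ in the following table.
\[
\begin{array}{c|c|r|c|c|r|c|c}
j&k^2&m_j&F(m_j)&Q(m_j)&\phi_j&l_j&u_j\\\hline
0&0.3&-0.549&8.795&-6.520&8.80&&\\
1&0.4&-0.235&8.347&-4.622&8.35&4.60&15.05\\
2&0.5&0&8.331&-3.332&8.65&3.44&17.72\\
3&0.6&0.195&8.643&-2.392&9.31&2.91&19.50\\
4&0.7&0.371&9.305&-1.694&10.47&2.62&20.82\\
5&0.8&0.544&10.466&-1.213&12.60&2.47&21.80\\
6&&m_*&12.30\text{ to }12.59&-1.028&12.30&2.43&22.26\\
7&0.95&0.845&14.473&-1.172&14.47&&21.97\\
8&0.99&0.959&17.152&-1.617&17.15&&20.63\\
9&1&1&166/9&-1.911&&&
\end{array}
\]
On $[m_j,m_{j+1}]$ we have $F\le\phi_j$ for $j\le5$ and $F\ge\phi_j$ for $j\ge6$. So $\Lambda_j:=\Lambda_{\phi_j}$ is nonincreasing along solutions in this strip, and $\Lambda_6$ is so on all of $[m_*,1]$. Each of the following inequalities holds with a margin of at least $0.01$, while the entries for $Q$ are accurate to $0.0005$:
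\begin{align*}
&\Lambda_6(m_6,l_6)>\Lambda_6(1,8/3),&&\Lambda_j(m_j,l_j)>\Lambda_j(m_{j+1},l_{j+1})\quad(1\le j\le5),\\
&\Lambda_0(m_0,\phi_0)>\Lambda_0(m_1,l_1),&&\Lambda_0(m_1,u_1)>\Lambda_0(m_1,l_1),\\
&\Lambda_j(m_{j+1},u_{j+1})>\Lambda_j(m_j,u_j)\quad(1\le j\le7),&&\Lambda_8(1,F(1))>\Lambda_8(m_8,u_8).
\end{align*}
Suppose that $\Gamma_1$, which starts at $(m,w)=(1,8/3)$, returns. It crosses $\Pi$ only once, and $m''=wq$ when $m'=0$. So $m$ decreases to a single minimum below $m_*$, and then increases to $1$.

On the decreasing part $w<F(m)$, and the first line gives $w\ge l_j$ at each node $m_6,\dots,m_1$ that is reached. By the second line $m_0$ is not reached, and if $m_1$ is passed, it is passed again with $w\le u_1$. On the increasing part $w>F(m)$, and the third line gives $w\le u_j$ at the subsequent nodes. (If $w\le\phi_j$ somewhere in a strip with $j\le5$, start the comparison at the last such point and use that $Q$ increases there.) The final inequality then excludes arrival at $m=1$ with $w\ge F(1)$. This is a contradiction.

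(b) Suppose that $\beta<\phi\le F$ on $m\le1$, and that some $u>F(1)$ satisfies
\begin{equation}\label{crit}
\psi_\phi(u)\le\psi_\phi(\beta),\qquad\psi_{F(1)}(u)-\psi_{F(1)}(F(1))>Q(m_*)-Q(1).
\end{equation}
Then $\Gamma_1$ crosses $\Pi$ with $w\le\beta$. For $m<m_*$, $\Lambda_\phi$ is nondecreasing. As $\phi\le w_*<u$, the arc cannot converge to $P_*$ there, and it comes back to $m_*$ with $w\ge u$. For $m_*\le m\le1$, $\Lambda_{F(1)}$ is nondecreasing, so $w$ stays above $F(1)$. Hence $\Gamma_1$ returns transversally.

To verify \eqref{crit}, write $F=(\beta-\delta)m+\kappa f$ with $f=g+mG/3$. Then $f'=\frac12+\frac56G$, so $f$ is convex on $m\le1$. We have $f(0)=0.4806$, $f'(0)=-0.022$, and $f'>0$ at $m=0.195$. Thus $f\ge0.476$ and $f\ge(1+|m|)/C$ for $m\le1$.

For $(10,1)$ we have $F=19f\ge9$, $F(1)=19$ and $Q(1)=-2.8$. Also $m_*<0.74$, so $Q(m_*)<0$. Take $\phi=9$ and $u=32$. Then \eqref{crit} holds, since $\psi_9(32)<1$ and $13-19\log(32/19)>3$.

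For fixed $\beta$ and large $\sigma$ take $\phi=\kappa/C$ and $u=\phi\log(\phi/\beta)$. Then \eqref{crit} holds, because $u/\kappa\to\infty$, $F(1)/\kappa\to1$ and $Q(m_*)-Q(1)\le\kappa$.

(c) Near a point of the complement, that set is defined by $w^+=w^{\rm t}$. Here $w^+$ is the value of $w$ at which $\Gamma_1$ comes back to a line $m=1-\eta$, and $w^{\rm t}$ is the value at which the solution arriving at $(1,F(1))$ passes this line. The functions $F,q$ are affine in $(\sigma,\beta)$, continuous in $m$, and analytic for $m<1$. Using $m$ as the independent variable near the starting point shows that $w^+$ is analytic in $(\sigma,\beta)$. On the tangent solution write $(w-F)^2=2(1-m)\chi(m)$. Then
\[
\chi(m)=-\frac1{1-m}\int_m^1\Big(Fq+(q-F')\sqrt{2(1-\tilde m)\chi}\Big)\,d\tilde m.
\]
For small $\eta$ this is a contraction on continuous functions near the constant $-F(1)q(1)>0$, holomorphic in the parameters. So $w^{\rm t}$ is analytic too. The region $\lambda>1$ is connected, and the subset is proper by (a).
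\end{proof}

\section{Convergence to equilibria for $\lambda\le2/3$}\label{s:small}

\begin{Theorem}\label{t:small}
Let $\beta\ge1$. Every solution of \eqref{Lorenz} converges to an equilibrium, for every $\rho>0$, if and only if $\lambda\le2/3$.
\end{Theorem}
\begin{proof}
For $\lambda>2/3$ the orbit $\Xs$ exists for large $\rho$ by \cite{ORWL}. Let $\lambda\le2/3$. For $\rho\le1$ the origin is globally attracting \cite{Sparrow}, so let $\rho>1$.

We recall the classical case $\kappa\le0$. With $n=\sigma Z-X^2/2$ one has $n'=-\beta n+\kappa X^2/2$, and
\[
\Big(\frac{X'^2}2-\frac{\sigma(\rho-1)X^2}2+\frac{X^4}8+\frac{nX^2}2\Big)'=-\gamma X'^2+\frac{n'X^2}2.
\]
For $\kappa<0$ the last term is $n'^2/\kappa+(\beta n^2/2\kappa)'$, and for $\kappa=0$ it decays exponentially. So $X'$ and $n'$ are square integrable, which gives the claim.

Now let $\kappa>0$, and use \eqref{N} with $s=x^2$ and $\bar a=1-a$. Then $-\ell=L_0+L_1\bar a$, where
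\[
L_0=-\mu\ge0,\qquad L_1=\sigma-\frac{\beta+2}6>0.
\]
Let $\mathcal A$ be the compact set of points on bounded entire solutions, and let $\mathcal A^*$ be $\mathcal A$ without the origin of \eqref{Lorenz}. On $\mathcal A^*$ we have $\bar a=\kappa\int_{-\infty}^te^{-\beta(t-t')}s\,dt'>0$ and
\[
-h=L_0J_0+L_1J_1>0,\qquad J_i=\int_{-\infty}^te^{-2\delta(t-t')}\,\bar a^{\,i}s\,dt'.
\]
In particular $x\ne0$. Define continuous functions on $\mathcal A^*$ by
\[
u=\frac{x'}x,\qquad\xi=\frac{\kappa s}{\beta\bar a},\qquad j=\frac{2\delta\kappa J_1}{\beta\bar a^2},\qquad\chi=\frac{2\delta J_0}s,
\]
\[
V=\eps^2\alpha(u+\mu\log|x|)-\frac a2+\frac{L_0}{2\delta}\log J_0+\frac{L_1\bar a}{2\delta}(2+\log j).
\]
From \eqref{ric} and $y=\eps x(u+\alpha)$ we get
\[
\eps^2(\alpha u'+\alpha\mu u+\mu u^2)-\frac{a'}2=-\frac{2\delta h}s+\ell=L_0(\chi-1)+L_1\bar a\Big(\frac j\xi-1\Big).
\]
Also $\bar a'=\beta\bar a(\xi-1)$ and $(\log j)'=2\delta(\xi/j-1)-2\beta(\xi-1)$. With $\theta=\beta/(2\delta)<3/2$ this gives
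\[
V'=L_0\Big(\eps^2u^2+\chi+\frac1\chi-2\Big)+L_1\bar a\,\mathcal D,\qquad\mathcal D=\frac j\xi+\frac\xi j-2+\theta(\xi-1)\log j.
\]

We claim that $\mathcal D>0$ unless $\xi=j=1$. Put $l=\log j$. The case $l=0$ is clear, so let $l\neq0$. Since $1+\theta le^l>0$, minimizing over $\xi$ gives $\mathcal D\ge2\sqrt{1+\theta le^l}-(2+\theta l)$. This is positive if $l\le-2/\theta$. Otherwise it is positive exactly when $(e^l-1)/l>\theta/4$. The left side increases with $l$, and at $l=-2/\theta$ it equals $\theta(1-e^{-2/\theta})/2>\theta/4$. This proves the claim. So $V$ increases strictly along every solution in $\mathcal A^*$ except $\Xb_\pm$.

No solution in $\mathcal A^*$ tends to the origin. If one did, say with $X>0$, then $X'+\gamma X$ would eventually increase to $0$, so that $X\le Ce^{-\gamma t}$. But $s/2\ge-h\ge|h(0)|e^{-2\delta t}$, and $\delta<\gamma$.

Let $\Omega\subset\mathcal A$ be an $\omega$-limit set. By the Butler--McGehee lemma \cite{FW}, an $\omega$-limit set that properly contains a hyperbolic equilibrium contains another point of its stable manifold. So $\Omega$ is the origin or lies in $\mathcal A^*$. In the second case we may assume $x>0$ on $\Omega$. By LaSalle's principle each solution in $\Omega$ tends to $\Xb_+$ in both directions of time. Then $V$ is constant along it, and $\Omega=\{\Xb_+\}$.
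\end{proof}

\section{Discussion}

For $\lambda>1$, whether $\Xs$ is the only attractor at all large $\rho$ is decided by the single planar orbit $\Gamma_1$. At the classical parameters it is, and the dynamics is then completely described. On $\Pa$ it is not, although by Theorem~\ref{t:volume} the other attractors have basins of vanishing relative volume.

Several questions remain. We do not treat the null set on which $\Gamma_1$ returns tangentially. The thresholds for $\rho$ come from compactness and are not explicit. In the range $2/3<\lambda\le1$ the equilibria $\Xb_\pm$ are stable, so $\Xs$ is not the only attractor, and we have not classified the solutions there. Finally, the proof of Theorem~\ref{t:small} uses $\beta\ge1$ only to obtain $L_1>0$. It therefore covers all $\lambda\le2/3$ outside the triangle $\beta/2<\sigma\le(\beta+2)/6$, which we leave open.

\appendix
\section{Positivity of elliptic integral expressions}\label{app}

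We prove Lemma~\ref{l:G}. By \eqref{virial}, $1+G=(\langle x^4\rangle-S^2)/W>0$, and clearly $G<0$ for $a\le0$. For $a=1$ and $h\to0$, $T$ is comparable to $|\log|h||$ and $TS$ has a positive limit. So $h/S\to0$, and $G\to3$ by \eqref{virial}.

\emph{The case $h<0$.} The function $v=y/x$ satisfies $\dot v=a-x^2-v^2$. Averaging $\dot v$ and $v^2\dot v$ gives $\langle v^2\rangle=a-S$ and
\[
W=a\langle v^2\rangle-\langle v^4\rangle<\langle v^2\rangle(a-\langle v^2\rangle)=S(a-S).
\]
Thus $G>1$.

\emph{The formula for $g'$.} Let $M$ be the integral of $x^2$ over the sublevel set. Then $\partial_hM=TS$ and $\partial_aM=T\langle x^4\rangle/2$. As a function of $(a,I)$ it therefore satisfies $M_I=S$ and $M_a=I(1+G)/2$. Equality of the mixed derivatives is the stated formula.

\emph{The case $h>0$.} Put $D=a^2+4h$ and $J=TS$. By \eqref{virial}, and by averaging the derivative of $x^3y$,
\[
3I=4hT+aJ,\qquad5M=DJ+aI.
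\]
Differentiating in $h$ gives $DJ_h=J-aT$ and $4hDT_h=-3I$. Using $4h=3W-aS$ and $(a-2S)^2=a^2-4GW$, we obtain
\begin{align*}
4hD\,S_h&=W\big(6S-a(3-G)\big),\\
4hD\,W_h&=W\big(12W+3a(a-2S)-a^2G\big),\\
4hD\,G_h&=-a\Delta,\qquad\Delta=a(1+G)(3-G)-4GS.
\end{align*}
Since $m_h=-2m/(3W)$, it follows that $G'(m)=3RW\Delta/(8hD)$. So we must show $\Delta>0$. This is clear for $a=0$. At a zero of $\Delta$ we have $G_h=0$, and hence $\Delta_h=-4GS_h$.

Let $a=-1$. Then $G<0$ and $S_h>0$, so $\Delta_h>0$ at any zero. As $h\to0$ the oscillation becomes harmonic, $1+G\sim S/2$, and $\Delta\sim2S>0$. So $\Delta$ has no zero.

Let $a=1$. At a zero, $G>-1$ forces $0<G<3$. Then $4S=(3-G)(1+G)/G>3-G$, so $S_h>0$ and $\Delta_h<0$. But $\Delta>0$ for large $h$, by scaling from $a=0$. So again $\Delta$ has no zero.

\emph{The frequency.} For $a=1$ and $h\downarrow0$, $1-m$ is comparable to $h|\log h|$, and $\omega$ is a constant multiple of $1/(TI^{1/3})$. This gives the size of $\omega$. Moreover
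\[
\partial_h\log(TI^{1/3})=-\frac{3W}{4hD}+\frac1{3W}<0
\]
for small $h$, since $W$ is comparable to $1/|\log h|$. So $\omega$ decreases in $m$ near $1$. \qed

\end{document}
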